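\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cQ}{\mathcal Q}

\begin{document}

\title{Multi-way Networks: when Adaptation Achieves the Cut-set Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The cut-set bound lets the inputs of a network have any joint distribution, although they originate from independent messages. Adaptation to past received signals can correlate the inputs, but between two nodes it cannot in general reach this bound. We show that three or more nodes can reach it in two broad classes of multicast networks.

We first consider an arbitrary discrete memoryless channel on $K\geq 3$ nodes that are also joined by noiseless two-way links. Once the link rate exceeds an explicit constant depending only on the alphabet sizes, the capacity region equals the cut-set region, with two exceptions: an exchange between just two nodes, and a broadcast from one node to all the others. We prove that both exceptions are necessary, and thereby classify all multicast traffic patterns. We next consider fully connected Gaussian networks with no side links, arbitrary fixed gains and arbitrary correlation among the receivers' noises. Wherever each node has a positive pre-log, the gap between the capacity region and the cut-set bound vanishes at high SNR. This determines the sum capacity up to $o(1)$, including the coherent gain. Adaptation is asymptotically useless for the sum rate if and only if the row-normalized gain matrix has orthogonal columns.

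The main tool is secure three-party computation, used as a channel code. It lets the nodes sample correlated inputs so that each learns essentially only its own. All of its keys and masks are drawn from the messages, so its communication also counts as data.
\end{abstract}

\section{Introduction}

A node that both transmits and receives may adapt its inputs to what it has heard. Shannon \cite{Shannon} bounded the benefit of doing so for two nodes. His inner and outer bounds use the same mutual informations. The inner bound evaluates them over independent inputs and needs no adaptation, while the outer bound evaluates them over all joint distributions. The cut-set bound \cite{EK} extends the outer bound to networks and has the same freedom in the joint distribution.

Cheng and Devroye \cite{CD} found several two-way networks in which adaptation is useless or gains a bounded amount. They identified the difference between independent and correlated inputs as an obstacle to going further. It led them to restrict their discrete models to ones in which correlation cannot help, and it appears as an undetermined coherent gain in their Gaussian bounds. We ask how much of this correlation adaptation can actually deliver.

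The usual way to correlate inputs is to share part of a message and superimpose on it. A node that is also a receiver then knows part of what it is about to hear, and learns nothing from that part. The cut-set bound charges nothing for this. To meet it, the inputs must be correlated, yet each receiver must know no more about the other inputs than its own input reveals. This is a privacy requirement, although the communication problem has no secrecy constraint.

Two parties cannot in general meet such a requirement using noiseless communication alone. Three parties with private links can \cite{BGW,CCD}. The remaining difficulty is that the protocol competes with the data for the network. We show that in a multicast network it can be run with no loss of rate.

{\bf A note on terminology.} ``Adaptation'' means any dependence of a node's inputs on its past received signals, as in \cite{CD}, and includes relaying. ``Private'' describes what a node knows at an intermediate stage. All nodes cooperate, and every destination eventually decodes every message.

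\subsection{Contributions}

\noindent $\bullet$ For an {\bf arbitrary discrete memoryless channel with two-way links} above a finite threshold, we show that every point of the cut-set region is achievable, apart from two kinds of boundary points (Theorem \ref{thm:main}). This gives single-letter formulas for the unicast capacity, the multiple-access capacity region and the all-to-all sum capacity of every such network.

\smallskip
\noindent $\bullet$ We show that {\bf both exceptions are necessary} for every number of nodes and every link rate (Theorem \ref{thm:fail}). Corollary \ref{cor:class} lists exactly the traffic patterns for which the cut-set bound is always tight.

\smallskip
\noindent $\bullet$ For {\bf fully connected Gaussian networks}, we run the protocol over the wireless medium itself and obtain a vanishing gap to the cut-set bound (Theorem \ref{thm:gauss}). We then find the exact high-SNR value of adaptation for the sum rate (Theorem \ref{thm:sum}).

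\subsection{Related Work}

For two nodes, Han \cite{Han} gave a general adaptive scheme and showed that adaptation is useless on the Gaussian channel. Hekstra and Willems \cite{HW} improved Shannon's outer bound by limiting the dependence that interaction can create. Further conditions under which adaptation is useless appear in \cite{CD,Weng}.

For multicast networks, the cut-set bound is achieved on noiseless and linear finite-field networks \cite{ACLY,ADT,NNC}, where independent inputs maximize it. Noisy network coding \cite{NNC} applies to all networks, but uses independent inputs and guarantees a constant gap in the Gaussian case. The exact capacity of a Gaussian network can be uncomputable \cite{Uncomp}.

The closest work on our Gaussian model is that of Eswaran and Gastpar \cite{EG}. They showed that a non-adaptive scheme has the optimal pre-log, and found the sum capacity above an SNR threshold when all nodes observe the same output. Their scheme uses that common output as noiseless feedback, which our model does not provide. Ong \cite{Ong} found the capacity of finite-field three-way channels and the equal-rate capacity of certain phase-fading ones.

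The closest work on our discrete model is on conferencing \cite{Willems} and on the cooperation facilitator of Noorzad, Effros and Langberg \cite{NEL}, a node that helps multiple-access encoders use dependent inputs. Our scheme for one dominant source also draws on relaying with feedback \cite{CEG}.

Three ingredients are borrowed from secrecy. These are three-party computation on secret shares \cite{BGW,CCD}, the shuffling of shares by a permutation hidden from one party \cite{LWZ}, and jamming by a full-duplex receiver \cite{TY}. To our knowledge, their use to attain the cut-set bound is new.

\subsection{Outline}
Section \ref{sec:model} gives the definitions. Section \ref{sec:dm} treats discrete channels with two-way links, and Section \ref{sec:gauss} treats Gaussian networks. Section \ref{sec:concl} concludes. A random coding lemma is proved in the Appendix.

\section{Models, Definitions and Notations}
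\label{sec:model}

There are $K\geq3$ nodes. We write $[K]=\{1,\dots,K\}$, $-k=[K]\setminus\{k\}$ and $R(S)=\sum_{j\in S}R_j$. Logarithms are to base 2. Node $j$ has a uniform message $M_j$ of rate $R_j\geq0$, and the messages are independent. Every node in a nonempty set $D$ of {\it destinations} must decode all messages. If $D=\{k\}$ we set $R_k=0$.

Each input of a node is a function of its message and of everything it has received earlier. In a {\it non-adaptive} code it is a function of the message only. The capacity region is the closure of the set of rate tuples achievable with vanishing average error probability.

Let $W(y_1,\dots,y_K|x_1,\dots,x_K)$ be a memoryless channel with finite alphabets $\cX=\prod_k\cX_k$ and $\mathcal Y=\prod_k\mathcal Y_k$, and put
\[ c=\log(|\cX||\mathcal Y|)>0 .\]
For a positive integer $L$, the network $W_L$ consists of $W$ together with a noiseless link of $L$ bits per channel use from every node to every other node. Its capacity region lies in the {\it cut-set region} \cite[Ch.~18]{EK}. This is the set of $R$ such that, for some joint distribution $p$ on $\cX$,
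\begin{equation}
R(S)\leq |S||S^c|L+I(X_S;Y_{S^c}|X_{S^c})\qquad\text{whenever } D\not\subseteq S. \label{eq:cut}
\end{equation}
We abbreviate $I_k=I(X_{-k};Y_k|X_k)$. Note that $I_k\leq c$.

\section{Discrete Memoryless Networks with Two-way Links}
\label{sec:dm}

\subsection{An Introductory Example: a Gated Modulo 2 Adder}

Take $K=3$, $L=1$ and $D=[3]$, with indices modulo 3. Node $k$ inputs two bits $(a_k,b_k)$. It receives $a_{k+1}$ and a second bit, which is $b_1\oplus b_2\oplus b_3$ if $a_1\oplus a_2\oplus a_3=0$ and a fair coin otherwise. Having $I_k=2$ for all $k$ requires uniform bits $a_k$ whose parity is always even. This is impossible with independent inputs, even given a variable known to all nodes.

Now let node $k$ have two message bits $(t_k,b_k)$. It sends $t_k$ to node $k+1$ and $b_k$ to node $k-1$ on the links. In the next channel use it sets $a_k=t_k\oplus t_{k-1}$. The parity is even. Node $k$ recovers $t_{k+1}$ from $a_{k+1}$ and $b_{k-1}$ from the sum. Thus $R(-k)=4=2L+2$, which is the cut-set bound.

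The bits $t_k$ create the correlation, hide $a_{k+1}$ from node $k$ until the channel delivers it, and are themselves data. We now do the same for an arbitrary distribution.

\subsection{Private sampling of correlated inputs}

A {\it tape} is a random variable supplied to a node. In the final code, tapes will be symbols of codewords selected by the messages. The {\it length} of a packet is the logarithm of its alphabet size.

\begin{lemma}
\label{lem:sample}
Let $p$ be a distribution on $\cX$. For every $m$ there is a deterministic protocol after which each node $k$ holds a sequence $X_k^m$. It uses independent finite-valued tapes $T_1,T_2$ at nodes 1 and 2, the other tapes being constant. It sends $2K+2$ point-to-point packets of total length at most $6m\log|\cX|$. Let $A_k$ consist of $T_k$ and the packets received by node $k$. Then, as $m\to\infty$:
\begin{enumerate}
\item[(a)] $X^m=(X_1^m,\dots,X_K^m)$ has a fixed joint type $p_m$, and $p_m\to p$.
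\item[(b)] If $Y^m$ is the output of a fixed memoryless channel with input $X^m$ and any output alphabet, then $I(X^m;Y^m|A_k)\geq mI_p(X;Y|X_k)-o(m)$.
\item[(c)] If $X_k$ is uniform under $p$, the packets received by node $k$ have total length at most $H(A_k|T_k)+o(m)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Identify each $\cX_k$ with a cyclic group. Permutations of the $m$ positions then act on the group $\cX^m$ by automorphisms. Choose types $p_m\to p$, and let $\cC\subseteq\cX^m$ be the type class of $p_m$, so that $\log|\cC|=mH(p)+o(m)$.

Let $u$ be uniform on $\cC$, and let $s,s'$ be uniform on $\{1,\dots,|\cC|\}$, all independent. For independent uniformly random permutations $\tau_1,\dots,\tau_{|\cC|}$ of the positions, $\Pr[\tau_s(u)=\tau_{s'}(u)]\leq2/|\cC|$. Fix permutations for which this bound holds. Entropy is at least minus the logarithm of the collision probability, so Jensen's inequality gives
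\begin{equation}
H(\tau_s(u)\,|\,u)\geq\log|\cC|-1. \label{eq:shuffle}
\end{equation}

Let $T_1=(u,a)$ and $T_2=(s,b)$, where $a,b$ are uniform on $\cX^m$ and all four variables are independent. The protocol is as follows.
\begin{enumerate}
\item Node 1 sends $a$ to node 2 and $u-a$ to node 3. Node 2 sends $s$ and $b$ to node 3.
\item Node 2 computes $x'=\tau_s(a)+b$. Node 3 computes $x''=\tau_s(u-a)-b$.
\item Node 2 sends the component $x'_k\in\cX_k^m$ to each $k\neq2$. Then node 3 sends $x''_k$ to each $k\neq3$. Node $k$ sets $X_k^m=x'_k+x''_k$.
\end{enumerate}
The number and total length of the packets are as claimed. The result is $X^m=\tau_s(u)$, which is uniform on $\cC$ for each value of $s$. This proves (a).

Let $A_k^-$ be $A_k$ without the last packet that node $k$ receives. Given $A_k^-$, that packet and $X_k^m$ determine each other. Explicitly,
\[ A_1^-=(u,a,x_1'),\quad A_2^-=(s,b,a),\quad A_3^-=(u-a,s,b),\quad A_k^-=x_k'\ \ (k\geq4).\]
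Here $x'$ is uniform and independent of $(u,a,s)$, and each of $a$ and $u-a$ is uniform and independent of $(u,s,b)$. Hence the received packets in $A_k^-$ are jointly uniform and independent of $T_k$. Also $I(X^m;A_k^-)=0$ for $k\neq1$, while $I(X^m;A_1^-)=I(X^m;u)\leq1$ by \eqref{eq:shuffle}.

Every letter of $X^m$ has law $p_m$. Therefore
\begin{align*}
H(X^m|A_k)&\geq\log|\cC|-1-mH_{p_m}(X_k),\\
H(X^m|A_k,Y^m)&\leq mH_{p_m}(X|X_k,Y),
\end{align*}
and subtracting gives (b). Finally, $H(A_k|T_k)$ is the total length of all received packets but the last, plus
\[H(X_k^m|A_k^-)\geq\log|\cC|-mH_{p_m}(X|X_k)-1=mH_p(X_k)+o(m).\]
The last packet has length $m\log|\cX_k|$, which gives (c).
\end{IEEEproof}

\begin{remark}
The communication per letter does not depend on $p$ or on the precision with which it is approximated. This is why the threshold below is finite.
\end{remark}

\subsection{The capacity region}

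We first turn a protocol on tapes into a code on messages. A {\it session} is a fixed finite schedule of link packets, together with one step in which $W$ is used $m$ times. A node may own several messages. Each message $a$ has a finite-valued tape $T_a$, possibly constant, supplied to its owner. The tapes are independent. Every packet and every input to $W$ is a function of the tapes and signals that its sender holds. Let $V_k$ be all that node $k$ holds at the end.

The {\it charge} of a packet is $1/m$ times its conditional entropy given what its receiver already holds. Let $\lambda(S)$ be the total charge of the packets from $S$ to $S^c$. Each message is assigned a {\it home}, which is normally its owner. The home may instead be a non-destination node that knows $T_a$ at the end of the session, provided that $R_a\leq H(T_a)/m$.

\begin{lemma}
\label{lem:outer}
Suppose that the total charge of a session is less than $L$. Then $R$ is in the capacity region of $W_L$ if
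\begin{equation}
R(\cT)\leq|S||S^c|L-\lambda(S)+\frac1m I(T_{\cT};V_k|T_{\cT^c}) \label{eq:cond}
\end{equation}
for every destination $k$, every nonempty set $\cT$ of messages not owned by $k$, and every set $S\not\ni k$ that contains their homes.
\end{lemma}

The proof is in the Appendix. Call node $j$ {\it heavy} if $R_j\geq8c$.

\begin{theorem}
\label{thm:main}
Let $K\geq3$, let $W$ be any discrete memoryless channel, and let $L\geq10c$. Every point $R$ of the cut-set region belongs to the capacity region of $W_L$, except possibly when
\begin{enumerate}
\item[(E1)] exactly two nodes are heavy, and $D$ consists of these two nodes; or
\item[(E2)] exactly one node is heavy, and all other nodes are destinations.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Let $p$ witness \eqref{eq:cut}. If no node is heavy, the messages can be sent directly on the links. Otherwise we build a session of total charge at most $6c$ and check \eqref{eq:cond}. Three observations apply throughout.
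\begin{itemize}
\item For every destination $k$, $R(-k)\leq(K-1)L+I_k\leq(K-1)L+c$.
\item The right side of \eqref{eq:cond} is always at least $(K-1)L-6c$.
\item If $2\leq|S|\leq K-2$, then $|S||S^c|\geq K$. The right side is then at least $KL-6c\geq R(-k)$, so \eqref{eq:cond} holds.
\end{itemize}
Only $S=-k$ and singletons $S$ remain.

\smallskip
{\it Case 1: at least two nodes are heavy.} Since (E1) is excluded and a sole destination has rate zero, we may label two heavy nodes 1 and 2 so that $D\not\subseteq\{1,2\}$. The session runs Lemma \ref{lem:sample} and then sends $X^m$ through $W$. Thus $V_k=(A_k,Y_k^m)$.

Suppose $S=-k$ and $\cT\supseteq\{1,2\}\setminus\{k\}$. By the chain rule, $m\lambda(-k)=H(A_k|T_k)$. The tapes determine $A_k$ and $X^m$, so
\[I(T_{\cT};V_k|T_{\cT^c})=H(A_k|T_k)+I(X^m;Y_k^m|A_k).\]
The first term cancels the charge. By Lemma \ref{lem:sample}(b), the right side of \eqref{eq:cond} is at least $(K-1)L+I_k-o(1)\geq R(\cT)-o(1)$.

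If $S=-k$ and $\cT$ omits a member of $\{1,2\}\setminus\{k\}$, then $R(\cT)\leq R(-k)-8c\leq(K-1)L-7c$.

If $S=\{j\}$, then $\cT=\{j\}$. There is a destination $k'\neq j$ for which $\{1,2\}\not\subseteq\{j,k'\}$: take $k'\in D\setminus\{1,2\}$ if $j\in\{1,2\}$, and $k'=k$ otherwise. Hence $R_j\leq R(-k')-8c\leq(K-1)L-7c$.

So $(1-o(1))R$ is in the capacity region as $m\to\infty$, and this region is closed.

\smallskip
{\it Case 2: only node $j$ is heavy.} Since (E2) is excluded, some node $r\neq j$ is not a destination. Split $M_j$ into $M'$ of rate $H(X)\leq c$ and $M''$ of rate $R_j-H(X)$. Give $M'$ the tape $X\sim p$, make all other tapes constant, and take $m=1$.

Node $j$ sends $X_{-j}$ to $r$, which forwards $X_i$ to each $i\neq j,r$. The nodes use $W$. Each $i\neq j,r$ sends $Y_i$ to $r$, and finally $j$ sends $X_j$ to $r$. Node $r$ now knows $X$, and we make it the home of $M'$. The total charge is at most $2c$. For every destination $k\neq j$,
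\begin{align*}
\lambda(\{j\})&=H(X_{-j})+H(X_j|X_{-j},Y_{-j})=H(X)-I(X_j;Y_{-j}|X_{-j}),\\
\lambda(-k)&=H(X_k),\qquad I(X;V_k)=H(X_k)+I_k.
\end{align*}

If $M''\notin\cT$, then $R(\cT)\leq c+8c(K-1)\leq(K-1)L-2c$, which suffices. Otherwise $j\in S$ and $k\neq j$. For $S=\{j\}$ we have $\cT=\{M''\}$, and \eqref{eq:cond} is exactly \eqref{eq:cut} for that cut. For $S=-k$ and $M'\in\cT$, the right side of \eqref{eq:cond} is $(K-1)L+I_k\geq R(-k)$. For $S=-k$ and $M'\notin\cT$,
\[R(\cT)\leq(K-1)L+I_k-H(X)\leq(K-1)L-H(X_k),\]
because $I_k\leq H(X|X_k)$. This verifies \eqref{eq:cond}.
\end{IEEEproof}

\begin{corollary}
For $K\geq3$ and $L\geq10c$, the capacity of $W_L$ from a source $s$ to a destination $d$ is
\[(K-1)L+\max_p\min\{I(X_s;Y_{-s}|X_{-s}),\ I(X_{-d};Y_d|X_d)\}.\]
For $D=[K]$, the sum capacity is
\[KL+\frac1{K-1}\max_p\sum_{k=1}^K I(X_{-k};Y_k|X_k).\]
Both maxima are over all joint distributions on $\cX$.
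\end{corollary}

\begin{IEEEproof}
Cuts with $2\leq|S|\leq K-2$ are inactive, which gives the first formula. For the second, adding the constraints for the cuts $-k$ gives the upper bound. At a maximizing $p$, take $R_j=L+\frac1{K-1}\sum_kI_k-I_j$. Then $R(-k)=(K-1)L+I_k$ for all $k$, and every node is heavy. It follows that $R_j\leq(K-1)L$, so the remaining cuts hold and Theorem \ref{thm:main} applies.
\end{IEEEproof}

\begin{remark}
The links are not a free resource. Their full rates appear in both formulas, so every link into a destination is filled with data.
\end{remark}

\subsection{The two exceptions are necessary}

\begin{theorem}
\label{thm:fail}
Fix $K\geq3$. For each of the following two patterns there is a channel $W$ such that, for every $L$, the capacity region of $W_L$ is strictly smaller than the cut-set region:
(a) $D=\{1,2\}$, with sources 1 and 2;
(b) $D\supseteq\{2,\dots,K\}$, with source 1.
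\end{theorem}

\begin{IEEEproof}
(a) The argument is a form of dependence balance \cite{HW}. Nodes 1 and 2 input pairs of bits $(a_k,b_k)$. Both receive $Y$, which consists of $(a_1,a_2)$ and, if $a_1=a_2$, also of $(b_1,b_2)$. The other nodes have only their links. Let $a_1,a_2$ be uniform bits that agree with probability $2/3$, and let $b_1,b_2$ be independent fair bits. Then $I_1=I_2=\log3$. So $R_1=R_2=(K-1)L+\log3$ is in the cut-set region.

Consider any code, and merge nodes $2,\dots,K$. Let $\Pi$ be the record of $Y$ and of all link symbols between the two sides. The input pairs that produce any one entry of $\Pi$ form a product set. By induction, $M_1$ and $M_2$ are independent given every initial segment of $\Pi$. Fano's inequality gives $H(M_1|\Pi)=H(M_1|\Pi,M_2)=o(n)$, and likewise for $M_2$.

For independent inputs, put $\beta_k=\mathbb E(-1)^{a_k}$. Since $H(a_k)\leq1-\beta_k^2/2$,
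\[H(Y)\leq H(a_1)+H(a_2)+2\Pr[a_1=a_2]\leq3-\tfrac12(\beta_1-\beta_2)^2\leq3.\]
Hence $n(R_1+R_2)\leq H(\Pi)+o(n)\leq n(2(K-1)L+3)+o(n)$. Since $3<2\log3$, the point above is not achievable.

(b) Node 1 inputs $X\in\mathbb F_2^6$. Node 2 receives $Y_2=Z$ and node 3 receives $Y_3=X\oplus Z\oplus Z'$. Here $Z$ is uniform and $Z'$ consists of six independent Bernoulli$(1/4)$ bits. In addition, $W$ carries one noiseless bit per use along each edge of the cycle $2\to3\to\cdots\to K\to2$. We count these bits among the link symbols, and let $Y_k$ be constant for $k\neq2,3$. For uniform $X$ we have $I(X;Y_2,Y_3)>1.1$. So $R=(K-1)L+1$ satisfies the cut-set bound.

Suppose that codes of rate $R-o(1)$ convey $M=M_1$ with vanishing error. For $k\geq2$, let $F_k$ be the link symbols received by node $k$. They comprise $nR$ bits, and $Y_k^n$ is independent of $M$. Fano's inequality gives $nR-o(n)\leq I(M;F_k|Y_k^n)$, so
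\begin{equation}
H(F_k|M,Y_k^n)=o(n). \label{eq:nowaste}
\end{equation}

We use the entropy form of Bonami's hypercontractive inequality \cite{Bonami,Nair}. If $A$ is a uniform binary vector and $B$ is obtained by flipping its bits independently with probability $1/4$, then $I(G;A)+I(G;B)\leq\frac32I(G;A,B)$ for every jointly distributed $G$.

Given $E_t=(M,Y_2^{t-1},Y_3^{t-1})$, the input at time $t$ is fixed. The pair $(Y_{2,t},Y_{3,t})$ then has this law up to a known shift, and both components are uniform. Consequently
\begin{align*}
I(G;Y_2^n|M)+I(G;Y_3^n|M)&\leq\sum_t\big[I(G;Y_{2,t}|E_t)+I(G;Y_{3,t}|E_t)\big]\\
&\leq\tfrac32I(G;Y_2^n,Y_3^n|M)\leq\tfrac32H(G|M).
\end{align*}
Rearranging,
\begin{equation}
H(G|M)\leq2H(G|M,Y_2^n)+2H(G|M,Y_3^n). \label{eq:gk}
\end{equation}

Let $\Pi$ be all link symbols exchanged among nodes $2,\dots,K$. The part sent from $l$ to $k$ is a function of $(F_l,Y_l^n)$ and is contained in $F_k$. By \eqref{eq:nowaste}, its entropy is $o(n)$ given $(M,Y_l^n)$ and also given $(M,Y_k^n)$. Either one of these outputs is constant or \eqref{eq:gk} applies. Thus $H(\Pi|M)=o(n)$.

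Let $U_k$ be the symbols sent from node 1 to node $k$. Define a new joint law by keeping $(M,\Pi)$ and drawing the pairs $(U_k,Y_k^n)$, $k\geq2$, independently from their conditional laws given $(M,\Pi)$. The law of each $(M,\Pi,U_k,Y_k^n)$ is unchanged. By induction on time, the encoders of nodes $2,\dots,K$ therefore still reproduce $\Pi$ from these pairs, and $M$ can still be decoded from them. Under the new law,
\[I(M;Y_2^n,Y_3^n)\leq I(M,\Pi;Y_2^n)+I(M,\Pi;Y_3^n)\leq2H(\Pi|M)=o(n).\]
Hence $nR\leq H(U_2,\dots,U_K)+o(n)\leq n(K-1)L+o(n)$, a contradiction.
\end{IEEEproof}

Theorems \ref{thm:main} and \ref{thm:fail} combine as follows.

\begin{corollary}
\label{cor:class}
Fix $K\geq3$, a set of sources and a set $D$ of destinations. The capacity region of $W_L$ equals the cut-set region for every $W$ and all sufficiently large $L$ if and only if $D$ is not a pair of sources and no source has all other nodes as destinations.
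\end{corollary}

\section{Gaussian Multi-way Networks}
\label{sec:gauss}

We now remove the links. The packets of Lemma \ref{lem:sample} must then cross a medium that every node overhears.

\subsection{Channel model and outer bound}

At each channel use,
\[Y_k=\sum_{j\neq k}h_{kj}X_j+Z_k,\qquad k\in[K].\]
The gains are fixed real numbers with $h_{kj}\neq0$ for $j\neq k$. Self-interference has been subtracted, so we set $h_{kk}=0$. Write $h_k=(h_{k1},\dots,h_{kK})^T$ and $h_{\min}=\min_{j\neq k}|h_{kj}|$. The noise vectors are i.i.d.\ over time, with standard normal components that may be independent or correlated. Each node obeys $\frac1n\sum_t\mathbb EX_{j,t}^2\leq P$.

Let $\cQ$ be the set of positive semidefinite $K\times K$ matrices with diagonal entries at most 1. With $e_k$ the $k$th unit vector, define
\[v_k(Q)=\inf_{a\in\mathbb R}\,(h_k-ae_k)^TQ(h_k-ae_k).\]
This is $\mathrm{Var}(h_k^TG\,|\,G_k)$ for $G\sim\mathcal N(0,Q)$. As an infimum of nonnegative linear functions, $v_k$ is monotone, homogeneous, concave and upper semicontinuous. Also $v_k(I)=\|h_k\|^2$.

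The cut-set bound \cite[Ch.~19]{EK} shows that every achievable $R$ satisfies, for some $Q\in\cQ$,
\begin{equation}
R(-k)\leq\tfrac12\log(1+Pv_k(Q)),\qquad k\in D. \label{eq:gouter}
\end{equation}

\subsection{A vanishing gap to the outer bound}

\begin{theorem}
\label{thm:gauss}
Fix $K\geq3$, the gains, $D$ and $\epsilon>0$. There is $P_0$ such that the following holds for all $P\geq P_0$. Suppose that $R_j\geq\epsilon\log P$ for every node $j$ other than a sole destination, and that for some $Q\in\cQ$,
\[R(-k)\leq\tfrac12\log(1+Pv_k(Q))-\epsilon,\qquad k\in D.\]
Then $R$ is achievable.
\end{theorem}

\begin{IEEEproof}
We choose a dither variance $\theta$, a quantizer size $q$, a length $m$ and finally $P$, in that order. Terms $o(m)$ do not depend on $P$. Terms $o_P(1)$ vanish as $P\to\infty$ with all else fixed.

\smallskip
{\it Step 1: reduction to finitely many covariances.} Choose $\theta\in(0,1/4)$ with $-\frac12\log(1-4\theta)\leq\epsilon/4$. By compactness there is a finite set of matrices that contains, for each $Q\in\cQ$, a member $Q'$ with
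\[(1-4\theta)Q+\theta I\preceq Q'\preceq(1-4\theta)Q+2\theta I.\]
Then $Q'_{jj}\leq1-2\theta$. Once $P\theta\|h_k\|^2\geq1$, the properties of $v_k$ give
\begin{equation}
Pv_k(Q')\geq(1-4\theta)(1+Pv_k(Q)). \label{eq:net}
\end{equation}
It therefore suffices to treat one fixed $Q'\succ0$, under the assumption that $R(-k)\leq\frac12\log(Pv_k(Q'))-3\epsilon/4$ for $k\in D$.

\smallskip
{\it Step 2: quantization.} Let $G\sim\mathcal N(0,Q')$. Divide the line into $q$ intervals of equal probability for $G_j$. Let $J_j$ be the index of the interval containing $G_j$, and let $g_j(J_j)=\mathbb E[G_j|J_j]$. With independent dithers $E_j\sim\mathcal N(0,\theta)$, put
\[\bar Y_k=\sum_jh_{kj}\big(g_j(J_j)+E_j\big).\]
Writing $\mathsf h$ for differential entropy,
\[\mathsf h(\bar Y_k|J_k)\geq\mathsf h(\bar Y_k|G_k)=\mathsf h(h_k^TE)+I(G;\bar Y_k|G_k).\]
As $q\to\infty$, $g_j(J_j)\to G_j$ pointwise. By lower semicontinuity of mutual information and Fatou's lemma, the lower limit of the right side is at least $\mathsf h(h_k^T(G+E)|G_k)$. We may thus fix $q$ so that
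\begin{equation}
\mathsf h(\bar Y_k|J_k)\geq\tfrac12\log(2\pi e\,v_k(Q'))-\epsilon/4\qquad\text{for all }k. \label{eq:quant}
\end{equation}
We apply Lemma \ref{lem:sample} to the law of $J=(J_1,\dots,J_K)$, whose marginals are uniform. Denote its tapes by $T_k^\circ$ and its output by $J^m$. Both $J^m$ and $A_k$ refer to its error-free execution.

\smallskip
{\it Step 3: the session.} There are $2K+2$ set-up uses, one for each packet, followed by $m$ main uses. Put $n_0=m+2K+2$ and $N=\lceil P^{1/4}\rceil$.

To send a packet $w\in\{0,\dots,\ell-1\}$ to node $j$, node $i$ transmits $\sqrt P\,U$, where
\[U=\frac1N\Big(\nu+\frac{w+\xi}{\ell}\Big).\]
At the same time node $j$ transmits $\sqrt P\,U'$, and all other nodes are silent. The variables $\nu,\xi,U'$ are fresh and independent, with $\nu$ uniform on $\{0,\dots,N-1\}$ and $\xi,U'$ uniform on $[0,1)$. Node $j$ estimates $w$ by $\lfloor\ell NY_j/(h_{ji}\sqrt P)\rfloor\bmod\ell$ and continues with its estimate. Since $N/\sqrt P\to0$, all estimates are correct with probability $1-o_P(1)$.

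Let $\hat J_j^m$ be the sequence that node $j$ obtains. In main use $t$ it transmits $\sqrt P(g_j(\hat J_{j,t})+E_{j,t})$, with fresh dithers. By Lemma \ref{lem:sample}(a) and $\mathbb Eg_j(J_j)^2\leq1-2\theta$, its expected average power is strictly below $P$ for large $m$ and $P$.

The tape $T_j$ of node $j$ consists of $T_j^\circ$ and all the variables $\nu,\xi,U',E$ that it uses. Write $T=(T_1,\dots,T_K)$.

\smallskip
{\it Step 4: overheard signals reveal almost nothing about the packets.} In a set-up use from $i$ to $j$, a third node $k$ hears a noisy multiple of $h_{ki}U+h_{kj}U'$. Since $|U-\nu/N|<1/N$ and $U'$ is uniform, replacing $U$ by $\nu/N$ changes the law of this signal given $w$ by $O(1/N)$ in total variation.

Make this replacement in all uses that node $k$ overhears, and replace every estimate by the true packet. The joint law of the tapes $T^\circ$ and $T_k$, the packets sent, $\hat J^m$, the dithers and node $k$'s set-up outputs changes by $o_P(1)$ in total variation. In the modified experiment, each output addressed to $k$ is a function of its packet and of fresh independent variables. The other set-up outputs of $k$ involve only fresh independent variables.

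The conditional entropy of a variable on a fixed finite set is continuous in total variation, uniformly in the alphabet of the conditioning variable \cite{AF}. So if packet $w_t$ is sent to $k$ in use $t$,
\begin{equation}
H(w_t|T_k,Y_k^{t-1})\geq H(w_t|T_k^\circ,\text{earlier packets to }k)-o_P(1). \label{eq:ideal1}
\end{equation}
Let $O_k$ consist of $T_k$, $A_k$ and node $k$'s set-up outputs. Let $\bar Y_k^m$ be its noise-free main outputs divided by $\sqrt P$. In the same way,
\begin{equation}
I(\hat J^m;\bar Y_k^m|O_k)=I(J^m;\bar Y_k^m|A_k)+o_P(1). \label{eq:ideal2}
\end{equation}
The right sides of \eqref{eq:ideal1} and \eqref{eq:ideal2} refer to the error-free execution.

\smallskip
{\it Step 5: the information received.} Let $\tilde Y_k=Y_k^{n_0}/\sqrt P$, and let $\hat W$ list all packet estimates. Fano's inequality gives $H(\hat W|T)=o_P(1)$. The pair $(T,\hat W)$ determines every input, so
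\begin{equation}
\mathsf h(\tilde Y_k|T)\leq H(\hat W|T)+\mathsf h(\tilde Y_k|T,\hat W)\leq\frac{n_0}2\log\frac{2\pi e}P+o_P(1). \label{eq:noise}
\end{equation}
The same bound holds for the main outputs alone, with $m$ in place of $n_0$.

We bound $\mathsf h(\tilde Y_k|T_k)$ from below by the chain rule. There are three kinds of terms.
\begin{itemize}
\item A set-up use addressed to $j\neq k$ contains the fresh summand $h_{kj}U'$. It contributes at least $\log h_{\min}$.
\item In a set-up use addressed to $k$, the variable $U$ determines $w_t$. Given $w_t$, $T_k$ and the past, it is uniform on a set of measure $1/\ell$. This use contributes at least $\log h_{\min}+H(w_t|T_k,Y_k^{t-1})-\log\ell$. By \eqref{eq:ideal1} and Lemma \ref{lem:sample}(c), the terms $H(w_t|T_k,Y_k^{t-1})-\log\ell$ sum to at least $-o(m)-o_P(1)$.
\item The dithers of the other nodes are independent of $(\hat J^m,O_k)$. The main uses therefore contribute at least
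\[\mathsf h(\bar Y_k^m|O_k)=m\,\mathsf h(h_k^TE)+I(\hat J^m;\bar Y_k^m|O_k)\geq m\,\mathsf h(\bar Y_k|J_k)-o(m)-o_P(1),\]
by \eqref{eq:ideal2} and Lemma \ref{lem:sample}(b).
\end{itemize}
The number of set-up uses does not depend on $m$. Combining these bounds with \eqref{eq:quant} and \eqref{eq:noise}, and taking first $m$ and then $P$ large, gives for $k\in D$
\begin{equation}
\frac1{n_0}I(T_{-k};Y_k^{n_0}|T_k)\geq\tfrac12\log(Pv_k(Q'))-\epsilon/2>R(-k). \label{eq:full}
\end{equation}

Next let $\cT$ be a nonempty proper subset of $-k$. The dithers of any one member of $\cT$, together with \eqref{eq:noise} for the main outputs, give
\[I(T_{\cT};Y_k^{n_0}|T_{\cT^c})\geq\frac m2\log(\theta h_{\min}^2P)-o_P(1).\]
Since $\cT$ omits a node of rate at least $\epsilon\log P$, we have $R(\cT)\leq(\frac12-\epsilon)\log P+O(1)$. Take $m$ so large that $m/(2n_0)>\frac12-\epsilon$. Then for large $P$,
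\begin{equation}
\frac1{n_0}I(T_{\cT};Y_k^{n_0}|T_{\cT^c})>R(\cT). \label{eq:part}
\end{equation}

\smallskip
{\it Step 6: the code.} Repeated sessions form a memoryless channel whose inputs are the tapes. Let each message select an i.i.d.\ codeword of tapes. Destination $k$ knows its own codeword and sees a multiple-access channel from the other nodes. By \eqref{eq:full} and \eqref{eq:part}, the rates are strictly inside its random coding region, which applies to arbitrary alphabets \cite[Ch.~7]{HanBook}.

The error probability, averaged over codebooks, thus tends to zero. By the law of large numbers, each node's average power converges in $L^1$ to a value below $P$. Some sequence of codebooks therefore has vanishing error and meets all the power constraints.
\end{IEEEproof}

\begin{remark}
The signal $U'$ hides the packet from the other nodes. It is also part of a codeword that those nodes want to decode. Each set-up use therefore delivers the full pre-log to every node, which is why its cost vanishes when spread over $m$ main uses.
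\end{remark}

\subsection{Adaptation versus no adaptation}

\begin{theorem}
\label{thm:sum}
Let $K\geq3$ and $D=[K]$. As $P\to\infty$, the sum capacity is
\begin{equation}
C_{\rm sum}=\frac1{2(K-1)}\Big[K\log P+\max_{Q\in\cQ}\sum_{k=1}^K\log v_k(Q)\Big]+o(1). \label{eq:csum}
\end{equation}
The non-adaptive sum capacity is given by the same expression with $Q=I$ in place of the maximum. The difference tends to zero if and only if
\begin{equation}
\sum_{k=1}^K\frac{h_{ki}h_{kj}}{\|h_k\|^2}=0\qquad\text{for all }i\neq j. \label{eq:orth}
\end{equation}
\end{theorem}

\begin{IEEEproof}
For the upper bound, add the $K$ inequalities \eqref{eq:gouter} and apply \eqref{eq:net} with $\theta$ arbitrarily small. For the lower bound, take a maximizing $Q$, for which every $v_k(Q)$ is positive. Solve the $K$ equations $R(-k)=\frac12\log(1+Pv_k(Q))-\epsilon$. The solution has $R_j=\frac{\log P}{2(K-1)}+O(1)$, so Theorem \ref{thm:gauss} applies for every $\epsilon<\frac1{2(K-1)}$.

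Non-adaptive inputs are independent, which gives $R(-k)\leq\frac12\log(1+P\|h_k\|^2)$. For large $P$, independent Gaussian codebooks meet these $K$ bounds simultaneously, since the constraints for smaller subsets are again inactive.

It remains to decide when $Q=I$ maximizes the concave function $f(Q)=\sum_k\ln v_k(Q)$. Near $I$,
\[v_k(Q)=h_k^TQh_k-\frac{(e_k^TQh_k)^2}{Q_{kk}}.\]
Because $h_{kk}=0$, the gradient of $f$ at $I$ is $\Lambda=\sum_kh_kh_k^T/\|h_k\|^2$. If $\Lambda$ is diagonal, then $\mathrm{tr}\,\Lambda(Q-I)\leq0$ on $\cQ$, so $I$ is optimal. If $\Lambda_{ij}\neq0$ for some $i\neq j$, a small change of $Q_{ij}=Q_{ji}$ with the same sign increases $f$.
\end{IEEEproof}

\begin{remark}
For $K=3$, each sum in \eqref{eq:orth} has exactly one nonzero term. Adaptation thus gives a nonvanishing gain on {\it every} fully connected Gaussian three-way channel, although it is useless on the Gaussian two-way channel \cite{Han}. For gains $\pm1$, condition \eqref{eq:orth} says that the gain matrix is a conference matrix.
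\end{remark}

\begin{remark}
Suppose that all gains equal 1. By symmetry, concavity and homogeneity, some optimal $Q$ has unit diagonal and a common off-diagonal entry $\rho$. Then
\[v_k(Q)=(K-1)+(K-1)(K-2)\rho-(K-1)^2\rho^2,\]
whose maximum is $K^2/4$, attained at $\rho=\frac{K-2}{2(K-1)}$. At high SNR, adaptation is therefore worth exactly a factor $\frac{K^2}{4(K-1)}$ in power, even when the receivers' noises are independent.
\end{remark}

\section{Conclusion}
\label{sec:concl}

With three or more nodes, adaptation can realize the arbitrary input correlation that the cut-set bound permits. For discrete channels with sufficiently fast two-way links, this determines the capacity region for all multicast patterns but two, and the bound provably fails for those two. For fully connected Gaussian networks it gives the all-to-all sum capacity up to a vanishing term, and an exact criterion for adaptation to be asymptotically useless.

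Our schemes rely on each destination wanting every message, so that the masks it receives are useful to it. They do not address multiple-unicast demands such as those of the two-way interference channel. The Gaussian result is asymptotic for fixed gains, and we have not determined whether the cut-set bound is attained at any finite power with independent noises.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:outer}}

\begin{IEEEproof}
The right side of \eqref{eq:cond} is positive. After scaling the rates down slightly, we may assume that \eqref{eq:cond} is strict, and that $R_a<H(T_a)/m$ for each positive-rate message whose home is not its owner. Fix a small $\eta>0$ and a large integer $B$. Let $n=Nm$ with $N\to\infty$.

{\it Sessions.} Assign to each value of each message $a$ an independent i.i.d.\ codeword $T_a^N$. Run $N$ sessions in parallel on the codewords of the true messages. Averaged over the codebooks, these sessions are i.i.d. Send the $N$ copies of each packet with a Slepian--Wolf code \cite[Ch.~10]{EK}, using what the receiver holds as side information. If $\lambda_{ij}$ is the total charge on link $(i,j)$, this takes at most $n(\lambda_{ij}+\eta)$ bits of that link.

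With probability tending to one, each node $k$ obtains $V_k^N$ as in an error-free execution, and each home identifies its messages, if necessary from their codewords. We analyze the error-free execution from here on.

{\it Network coding.} We use the rest of each link for random network coding \cite{ACLY}, in $B$ equal rounds. A node's {\it data} are the messages whose home it is and the symbols that it has received in these rounds. In each round it sends on each outgoing link a fresh, uniformly random function of its data.

Fix a destination $k$ and two message tuples that differ exactly on a nonempty set $\cT$ of messages not owned by $k$. Let $\mu$ be the minimum of $|S||S^c|L-\lambda(S)$ over the sets $S$ in the lemma. Let $S_b$ be the set of nodes whose data differ under the two tuples after round $b$. These sets increase, and $S_0$ is the set of homes of $\cT$.

There are at most $(B+2)^K$ possible chains $S_0\subseteq\cdots\subseteq S_B$. In each chain, $S_b=S_{b-1}$ for at least $B-K$ rounds. In such a round, every link leaving $S_{b-1}$ carries the same value under both tuples, although its random function has different arguments. The probability that node $k$ has the same data under both tuples is therefore at most
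\begin{equation}
(B+2)^K\,2^{-n(1-K/B)(\mu-K^2\eta)+O(1)}. \label{eq:collide}
\end{equation}

{\it Decoding.} Destination $k$ seeks the unique tuple that agrees with its own messages, reproduces its data, and has codewords jointly typical with $V_k^N$. The true tuple passes with probability tending to one.

For a tuple that is wrong exactly on $\cT$, the codewords indexed by $\cT$ are independent of $(T_{\cT^c}^N,V_k^N)$. It passes the typicality test with probability at most $2^{-N(I(T_{\cT};V_k|T_{\cT^c})-\eta)}$. The network code is independent of the codebooks and the noise, so this probability multiplies \eqref{eq:collide}. There are at most $2^{nR(\cT)}$ such tuples. For small $\eta$ and large $B$, the union bound tends to zero by the strict form of \eqref{eq:cond}.

{\it Scheduling.} The scheme has a fixed number $\sigma$ of stages, independent of $n$. In total it uses $W$ exactly $n$ times and each link for at most $nL$ bits. Take $F$ independent batches of messages, and run stage $s$ of batch $f$ in block $f+s$, where a block is $n$ channel uses. In any block each stage is run for at most one batch, so the schedule is causal and fits the network. The rates shrink by a factor of at worst $F/(F+\sigma)$. Letting first $n\to\infty$ and then $F\to\infty$ completes the proof.
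\end{IEEEproof}

\end{document}
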